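\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[linesnumbered,ruled]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\allowdisplaybreaks

\title{Assortment Optimization Under the Multivariate MNL Model\\ with Any Number of Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider assortment optimization when customers make a logit choice among bundles of products. For arbitrary bundle utilities, a third category or a capacity constraint is known to rule out constant-factor approximation. We show that both obstacles disappear when the utility is a gross substitutes function plus interactions of any sign whose marginal effects are bounded. The difficulty is then governed by the mean basket size $m$, whatever the number of categories. For bounded $m$ and any matroid constraint, we give a randomized approximation scheme. It runs in polynomial time if the interactions have bounded rank, and in quasi-polynomial time otherwise. For unbounded $m$, we give a polynomial-time $\Omega(1/\log(2m))$-approximation. Under gross substitutes and no constraint, a revenue-ordered assortment earns at least a $1/(3+\log_2 m)$ fraction of the optimal revenue, and no polynomial-time algorithm improves on $1/\ln m$ by a constant factor unless $\mathrm{NP}=\mathrm{RP}$. Assuming the Exponential Time Hypothesis, the rank condition cannot be dropped from the polynomial-time scheme.
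\end{abstract}

\section{Introduction}\label{sec:intro}

A retailer choosing which products to carry must anticipate how customers will respond. Most assortment models let a customer buy one product, but a typical shopper leaves with a basket. A grocery shopper may pick a coffee, a filter that suits it, and one of several breakfast foods. A home improvement customer may pick a paint, a primer and a roller. In both examples some products compete to meet the same need while others reinforce each other. In both, the store has hundreds of categories and a basket touches only a few.

The multivariate MNL (MVMNL) model describes this behavior by giving each bundle a utility and applying the logit rule to bundles. \citet{chen} studied its assortment problem with arbitrary utilities. They obtained a $0.74$-approximation for two categories without capacities. They also proved, under the Exponential Time Hypothesis (ETH), that no constant factor is achievable with three categories or with capacities. They closed by asking which structure in the product interactions would make the problem tractable.

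This paper gives an answer that places no limit on the number of categories. We write the utility of a bundle as a sum of two parts. The first satisfies the \emph{gross substitutes} condition of \citet{kelso}. It can express substitution of any strength, including the rule of one product per category. The second is an arbitrary interaction term whose effect on the marginal utility of each product is bounded. It can express product-specific complementarity. We measure this term by its strength $\gamma\ge1$ and its rank $r\ge0$, so that pure gross substitutes is the case $\gamma=1$, $r=0$. For fixed $\gamma$, approximability is controlled by a quantity that retailers already record: the mean number $m$ of items in a basket when all $n$ products are offered.

\subsection{Technical challenges and contributions}

Our results are as follows.

\textbf{An approximation scheme.} Under any matroid constraint, we obtain a $(1-\eps)$-approximation in time $n^{\poly(\gamma,\,m,\,\min\{r,\log n\},\,1/\eps)}$ (Theorem~\ref{thm:scheme}). Matroid constraints include a capacity for each category together with a total capacity. The challenge is that revenue is a ratio of high-degree polynomials, whose coefficients may vanish or differ by exponential factors. We show that every assortment has a \emph{sketch}: a small weighted set of products that determines each purchase probability up to a factor $1\pm\eps$. For bounded rank, its size does not depend on $n$. Once the sketch is fixed, the problem becomes a linear program.

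\textbf{Logarithmic guarantees for any basket size.} Under gross substitutes, a revenue-ordered assortment is a $1/(3+\log_2m)$-approximation for the unconstrained problem (Theorem~\ref{thm:ro}). For any fixed $\gamma$ and any matroid, local search gives a guarantee of the same order in polynomial time (Theorem~\ref{thm:local}). These bounds do not depend on the prices or the catalog size. The usual analysis of revenue-ordered assortments needs regularity, which fails in the presence of complements. We replace it with an inequality comparing the baskets bought from two different assortments.

\textbf{Hardness results.} The logarithm is necessary even for gross substitutes without constraints (Theorem~\ref{thm:hard}). In that setting, the revenue-ordered guarantee is asymptotically within a factor $1/\ln2\approx1.44$ of the best that polynomial time allows. The same theorem shows that, with oracle access to utilities, the exponent of any approximation scheme must grow at least linearly in $m$. For interactions of unrestricted rank, ETH rules out a polynomial-time scheme and forces the guarantee to degrade polynomially in $\gamma$ (Theorem~\ref{thm:eth}).

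\subsection{Notations and Terminologies}

Let $[n]=\{1,\dots,n\}$ and $z^+=\max\{z,0\}$. We write $B+i$ for $B\cup\{i\}$ and $B-i$ for $B\setminus\{i\}$. A set is identified with its indicator vector, and $e_i$ is the $i$-th unit vector. For a vector $x$, let $x(B)=\sum_{i\in B}x_i$ and $x^B=\prod_{i\in B}x_i$. An $\alpha$-approximation earns at least an $\alpha$ fraction of the optimal revenue.

Section~\ref{sec:lit} discusses earlier work. Section~\ref{sec:model} presents the model and the main hardness result. Section~\ref{sec:ro} analyzes revenue-ordered assortments, and Section~\ref{sec:scheme} develops the approximation scheme. Section~\ref{sec:ext} treats capacitated problems with large baskets or unrestricted rank.

\section{Literature review}\label{sec:lit}

Logit models over bundles are a standard tool of market basket analysis. \citet{russell} use pairwise interactions, and \citet{ruiz} handle large catalogs in a related sequential model by giving the interactions low rank.

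The two papers closest to ours are \citet{chen}, described above, and \citet{jasin}. The latter gives an FPTAS when interactions depend only on the categories of the products and a fixed number of categories interact. Neither paper bounds the strength of the interactions, so our results do not contain theirs. We allow product-specific interactions across arbitrarily many categories, together with matroid constraints. \citet{tula} and \citet{vasilyev} give hardness results and heuristics for pairwise models. \citet{he} give exact integer programming formulations, identify hypergraphs of bundles for which an LP suffices, and prove $n^{1-\eps}$ inapproximability in general. Algorithms for other multi-purchase models appear in \citet{immorlica}, \citet{bai} and \citet{elhousni}. We know of no earlier approximation scheme for the MVMNL model with an unbounded number of mutually interacting categories.

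Revenue-ordered assortments are optimal under MNL \citep{talluri} and have logarithmic guarantees under regular choice models \citep{berbeglia}. Similar threshold arguments occur in pricing for a deterministic buyer \citep{balcan,cardinal}. Section~\ref{sec:ro} follows these papers in decomposing revenue by price level.

Our scheme borrows several techniques. Enumerating small samples and then solving a convex program is the method of \citet{arora} and \citet{barman}. Sampling by sensitivity is due to \citet{langberg} and \citet{feldman}. Related sparsification results hold for matroid quotients \citep{quanrud} and log-concave distributions \citep{anarid}. Our contribution is to bound the relevant sensitivity and VC dimension for bundle logit models, and to show that the resulting sketches preserve all purchase probabilities and survive matroid rounding. The passage from a query lower bound to computational hardness uses the list-decoding idea of \citet{dobzinski}.

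\section{Choice Model and Assortment Optimization Problem}\label{sec:model}

A retailer has products $N=[n]$, $n\ge2$, with prices $p_i\ge0$. Each bundle $B\subseteq N$ has price $p(B)$ and a preference weight $u(B)\ge0$, the exponential of its utility, with $u(\emptyset)=1$. A bundle is \emph{feasible} if $u(B)>0$. Categories are modeled by giving weight zero to bundles with two products from one category. A customer offered $S\subseteq N$ buys $B\subseteq S$ with probability
\[
\PP(B\mid S)=\frac{u(B)}{Z(S)},\qquad Z(S)=\sum_{A\subseteq S}u(A).
\]
Let $P_i(S)$ be the probability that the purchased bundle contains $i$. The mean basket size is $m(S)=\sum_iP_i(S)$, and we put $m=\max\{1,m(N)\}$. With $k$ categories we have $m\le k$, but $m$ can be far smaller. The retailer solves
\begin{equation}\label{prob}
\pi^*=\max_{S\in\cF}\ \pi(S),\qquad \pi(S)=\sum_{i\in S}p_iP_i(S),
\end{equation}
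where $\cF$ is the family of independent sets of a matroid. The unconstrained problem has $\cF=2^N$. Throughout, $S^*$ is an optimal assortment. Algorithms access weights and $\cF$ through oracles, and weights and prices are rationals of at most $L$ bits.

\begin{definition}
A function $g:2^N\to\RR_+$ with $g(\emptyset)=1$ is a \emph{gross substitutes weight} if, for all $A,B\subseteq N$ and $i\in A\setminus B$,
\begin{equation}\label{eq:exc}
g(A)g(B)\le\max\Big\{g(A-i)g(B+i),\ \max_{j\in B\setminus A}g(A-i+j)g(B+i-j)\Big\}.
\end{equation}
\end{definition}

This says that the utility $\ln g$ is M$^\natural$-concave, which is equivalent to the gross substitutes condition \citep{fujishige}.

\begin{definition}\label{def:gamma}
The model has \emph{interaction strength} at most $\gamma$ if $u=gh$, where $g$ is a gross substitutes weight, $h$ is positive, and
\[
1\le h(B+i)/h(B)\le\gamma\qquad\text{whenever $i\notin B$ and $B+i$ is feasible.}
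\]
The interaction has \emph{rank} at most $r$ if there are $b_i\in\RR$ and $\phi_i,\psi_B\in\RR^r$ with $\ln(h(B+i)/h(B))=b_i+\phi_i\cdot\psi_B$ for all such $B$ and $i$.
\end{definition}

The rank is always at most $n$. The lower bound of $1$ is only a normalization, because a factor $c^{|B|}$ can be moved between $g$ and $h$. Thus any utility term with marginal effects in $[-\Delta,\Delta]$ can be added to $\ln g$, with $\gamma=e^{2\Delta}$.

\begin{example}
Take any number of categories and the pairwise utility $\sum_{i\in B}a_i+\sum_{\{i,j\}\subseteq B}\theta_{ij}$, with arbitrary $a_i$. If $|\sum_{j\in B}\theta_{ij}|\le\Delta$ whenever $i\notin B$ and $B+i$ is feasible, then $\gamma\le e^{2\Delta}$, and $r$ is at most the rank of $(\theta_{ij})$. The same bound on $\gamma$ holds if the pairwise term is replaced by arbitrary, possibly random, bundle effects in $[-\Delta/2,\Delta/2]$.
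\end{example}

\begin{example}
Arrange the products in a hierarchy of departments, aisles and categories. Let the utility be $\sum_{i\in B}a_i+\sum_Cf_C(|B\cap C|)$, where $C$ ranges over the nodes of the hierarchy and each $f_C$ is concave with $f_C(0)=0$ and may take the value $-\infty$. Then $\gamma=1$ and $r=0$. The same holds if the utility of $B$ is the best value of an assignment of its products to distinct needs \citep{murota16}.
\end{example}

We use three standard properties of a gross substitutes weight. The first follows from \eqref{eq:exc} with $B\subseteq A-i$. For the other two, see \citet{murota18}.
\begin{itemize}
\item[(G1)] Subsets of feasible bundles are feasible. If $i\in C\subseteq A$ and $A$ is feasible, then $g(A)/g(A-i)\le g(C)/g(C-i)$.
\item[(G2)] If $|A|>|B|$, then $g(A)g(B)\le g(A-i)g(B+i)$ for some $i\in A\setminus B$.
\item[(G3)] If $|A|\le|B|$, then \eqref{eq:exc} holds without the term $g(A-i)g(B+i)$.
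\end{itemize}
By (G1), a product with $g_i:=g(\{i\})=0$ is never bought, so we assume $g_i>0$ for all $i$. By (G3), setting $g$ to zero on all bundles above a given size preserves \eqref{eq:exc}.

Also by (G3), the restriction of $\ln g$ to bundles of one size is a valuated matroid. Its generating polynomial is therefore strongly log-concave \citep{branden}. The sampler of \citet{alov} and the reduction of \citet{jvv} then give the following.

\begin{fact}\label{fact:count}
For a gross substitutes weight $g$, the sums $\sum_{B\subseteq S,|B|=t}g(B)$ have a fully polynomial randomized approximation scheme. So do the same sums restricted to bundles containing a given product. Hence so do $Z(S)$, $m(S)$ and $\pi(S)$ when $u=g$.
\end{fact}

Our first theorem identifies the guarantees one can hope for.

\begin{theorem}\label{thm:hard}
Consider the unconstrained problem with $\gamma=1$.
\begin{itemize}
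\item[(a)] Fix integers $k>t\ge1$, and let $n\to\infty$ through multiples of $k$. For any randomized algorithm that makes $o(n^{t+1})$ queries to $u$, there are instances with $m\le k$ and $L=O(k^3\log n)$ on which its expected revenue is at most $(1+o(1))\,\pi^*/\ln\frac{k+1}{t+1}$.
\item[(b)] Fix $\eps\in(0,1)$ and $C\ge1$. Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm always has expected revenue at least $\pi^*/(C+(1-\eps)\ln m)$, even when it is given a circuit computing $u$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app}. By part (a), any constant-factor approximation needs $n^{\Omega(m)}$ queries. We therefore seek logarithmic guarantees for general $m$ and an approximation scheme for bounded $m$.

\section{A Logarithmic Approximation by Revenue-Ordered Assortments}\label{sec:ro}

We first compare the purchases made from two assortments, and then apply the comparison at each price level. For a feasible $B$ and $i\notin B$, let
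\[
\lambda_B(i)=\frac{g(B+i)}{g(B)},\qquad \rho_B(i)=\frac{u(B+i)}{u(B)},
\]
and set both to zero for $i\in B$. Then $\lambda_B\le\rho_B\le\gamma\lambda_B$. If $B$ is the random bundle bought from $T$, then
\begin{equation}\label{eq:mean}
\EE\,\lambda_B(i)\le\EE\,\rho_B(i)=P_i(T)\qquad\text{for all }i\in T.
\end{equation}

\begin{lemma}\label{lem:aug}
For feasible bundles $A$ and $B$, all but at most $|B|$ products $i\in A$ satisfy $u(A)\le\gamma\lambda_B(i)\,u(A-i)$.
\end{lemma}

\begin{proof}
Let $C$ be the set of products of $A$ that violate the inequality. If $|C|>|B|$, then (G2) gives $i\in C\setminus B$ with $g(C)/g(C-i)\le\lambda_B(i)$. By (G1),
\[
\frac{u(A)}{u(A-i)}\le\gamma\frac{g(A)}{g(A-i)}\le\gamma\frac{g(C)}{g(C-i)}\le\gamma\lambda_B(i),
\]
which contradicts $i\in C$.
\end{proof}

\begin{lemma}\label{lem:comp}
For all $S,H\subseteq N$ and every feasible bundle $B$,
\begin{equation}\label{eq:comp}
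\sum_{i\in H}P_i(S)\le|B|+\sum_{i\in S\cap H}\min\{1,\gamma\lambda_B(i)\}.
\end{equation}
Consequently, for every $T\supseteq H$,
\begin{equation}\label{eq:comp2}
\sum_{i\in H}P_i(S)\le m(T)+\gamma\sum_{i\in H}P_i(T).
\end{equation}
Moreover, $P_i(S)\le\gamma g_i$ and $m(S)\le(1+\gamma)m$.
\end{lemma}

\begin{proof}
Let $A$ be the bundle bought from $S$. For $i\in S$, the event that $i\in A$ and $u(A)\le\gamma\lambda_B(i)u(A-i)$ has probability at most
\[
\gamma\lambda_B(i)\sum_{A\subseteq S:\,i\in A}\frac{u(A-i)}{Z(S)}\le\gamma\lambda_B(i).
\]
By Lemma~\ref{lem:aug}, these events account for all but $|B|$ products of $A\cap H$. This proves \eqref{eq:comp}. Averaging over the bundle $B$ bought from $T$ and using \eqref{eq:mean} gives \eqref{eq:comp2}. For the last two claims, take $B=\emptyset$ and $H=\{i\}$ in \eqref{eq:comp}, and $H=T=N$ in \eqref{eq:comp2}.
\end{proof}

The revenue-ordered assortments are the sets $H_\tau=\{i:p_i\ge\tau\}$. Let $Q(\tau)=\sum_{i\in H_\tau}P_i(S^*)$. By Lemma~\ref{lem:comp}, for every $R\ge0$,
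\begin{equation}\label{eq:layers}
\pi^*=\int_0^\infty Q(\tau)\,d\tau,\qquad Q(\tau)\le(1+\gamma)m,\qquad \int_R^\infty Q(\tau)\,d\tau\le\gamma\sum_{i\in S^*}g_i(p_i-R)^+.
\end{equation}
If $T\subseteq H_R$, then every nonempty bundle in $T$ has price at least $R$. Keeping only the singletons gives
\begin{equation}\label{eq:mnl}
Z(T)(\pi(T)-R)=-R+\sum_{\emptyset\ne B\subseteq T}u(B)(p(B)-R)\ge-R+\sum_{i\in T}g_i(p_i-R).
\end{equation}

\begin{theorem}\label{thm:ro}
In the unconstrained problem,
\[
\pi^*\le\big(1+2\gamma+\gamma\log_{1+\gamma}m\big)\max_{\tau\ge0}\pi(H_\tau).
\]
In particular, under gross substitutes the best revenue-ordered assortment is a $1/(3+\log_2m)$-approximation.
\end{theorem}

\begin{proof}
Let $R=\max_\tau\pi(H_\tau)$. Applying \eqref{eq:mnl} to $T=H_R$ gives $\sum_{i\in N}g_i(p_i-R)^+\le R$. Hence $\int_R^\infty Q\le\gamma R$ by \eqref{eq:layers}.

Next fix $\tau\ge0$. For $s\ge\tau$, apply \eqref{eq:comp2} with $S=S^*$, $H=H_s$ and $T=H_\tau$. Integrating over $s$,
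\[
\int_\tau^{(1+\gamma)\tau}Q(s)\,ds\le\gamma\tau\,m(H_\tau)+\gamma\int_\tau^\infty\sum_{i\in H_s}P_i(H_\tau)\,ds=\gamma\,\pi(H_\tau)\le\gamma R.
\]
Let $J=\lceil\log_{1+\gamma}m\rceil$ and $f=J-\log_{1+\gamma}m\in[0,1)$. The interval $[R(1+\gamma)^{-J},R]$ is covered by $J$ intervals of the form above. The integral of $Q$ below it is at most $(1+\gamma)m\cdot R(1+\gamma)^{-J}=(1+\gamma)^{1-f}R$. Therefore
\[
\pi^*\le\big(\gamma+\gamma\log_{1+\gamma}m+\gamma f+(1+\gamma)^{1-f}\big)R.
\]
The function $\gamma f+(1+\gamma)^{1-f}$ is convex and equals $1+\gamma$ at $f=0$ and $f=1$, so it is at most $1+\gamma$.
\end{proof}

Under gross substitutes, Fact~\ref{fact:count} finds the best revenue-ordered assortment to within a factor $1-\eps$ in randomized polynomial time.

\section{An Approximation Scheme Based on Sketches and Linear Programming}\label{sec:scheme}

This section proves our main result.

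\begin{theorem}\label{thm:scheme}
There is a randomized algorithm that, given $\eps\in(0,1)$ and upper bounds $\gamma,r,m$ on the interaction strength, rank and mean basket size, returns $S\in\cF$ with $\EE\,\pi(S)\ge(1-\eps)\pi^*$. Its running time is
\[
n^{\poly(\gamma,\;m,\;\min\{r,\log n\},\;1/\eps)}\cdot\poly(L).
\]
It queries only $u$ and $\cF$, and does not need the decomposition $u=gh$.
\end{theorem}

We take $\gamma$, $m$ and $1/\eps$ to be positive integers and prove the guarantee $1-4\eps$, which suffices. The scheme is built on the affine functions
\[
W_B(x)=1+\sum_{i\in N}\rho_B(i)\,x_i,\qquad x\in\RR_+^N,
\]
one for each feasible bundle $B$. One can read $W_B(S)$ as the MNL denominator of a customer who holds $B$ and may add one product from $S$. Section~\ref{sub:trunc} removes large bundles. Section~\ref{sub:struct} shows that the functions $W_B$ determine demand and can be estimated from a small sample. Section~\ref{sub:alg} gives the algorithm.

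\subsection{Reduction to small bundles}\label{sub:trunc}

Call an assortment $S$ \emph{short} if some feasible $B\subseteq N$ satisfies $|B|+W_B(S)\le10\gamma m$. If $B$ is the bundle bought from $S^*$, then \eqref{eq:mean} and Lemma~\ref{lem:comp} give $\EE[|B|+W_B(S^*)]=1+2m(S^*)\le5\gamma m$. So there is a feasible $B^*$ with
\begin{equation}\label{eq:cert}
|B^*|+W_{B^*}(S^*)\le5\gamma m.
\end{equation}
Let $K_0=20\gamma^2m$ and $K=K_0+\lceil\log_2(1/\eps)\rceil$. The \emph{truncated model} sets $u$ and $g$ to zero on bundles with more than $K$ products. Let $\bar\pi$ denote its revenue function.

\begin{lemma}\label{lem:trunc}
If $S$ is short, then $\bar\pi(S)/(1+\eps)\le\pi(S)\le(1+\eps)\bar\pi(S)$.
\end{lemma}

\begin{proof}
Let $B$ witness that $S$ is short. Fix $i\in S$, and let $z_a$ be the total weight of the bundles in $S$ that have size $a$ and contain $i$. By Lemma~\ref{lem:aug}, each such feasible bundle $A$ has at least $a-1-|B|$ products $j\ne i$ with $u(A)\le\gamma\rho_B(j)u(A-j)$. Summing over $A$ and $j$ gives
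\[
(a-1-|B|)\,z_a\le\gamma W_B(S)\,z_{a-1}.
\]
Since $K_0\ge|B|+2\gamma W_B(S)$, we have $z_a\le z_{a-1}/2$ for all $a>K_0$. Hence $\sum_{a>K}z_a\le z_K\le\eps z_{K_0}$. The same argument applies when the bundles are not required to contain $i$. Truncation therefore reduces both the numerator and the denominator of $P_i(S)$ by factors between $1$ and $1+\eps$.
\end{proof}

From now until the end of this section, all notation except $\pi$, $\pi^*$ and $S^*$ refers to the truncated model. That model still satisfies Definition~\ref{def:gamma}, and it has at most $(n+1)^K$ feasible bundles. Truncation does not change $W_B$ for $|B|<K$, so it affects neither \eqref{eq:cert} nor which assortments are short.

\subsection{Structure of the purchase probabilities}\label{sub:struct}

For $x\in\RR_+^N$, define
\[
Z(x)=\sum_Bu(B)x^B,\qquad Z_i(x)=\sum_{B\ni i}u(B)x^{B-i},\qquad D_i(x)=\frac{Z_i(x)}{Z(x)}.
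\]
All three are positive. We have $\bar\pi(S)=\sum_{i\in S}p_iD_i(S)$ and $\sum_ix_iD_i(x)\le K$. Say that $x$ is \emph{$\delta$-close} to $\hat x$ if
\[
|W_B(x)-W_B(\hat x)|\le\delta\,W_B(\hat x)\qquad\text{for every feasible }B.
\]
For fixed $\hat x$, these are linear constraints on $x$. They control the demand for every product.

\begin{lemma}\label{lem:stable}
If $x$ is $\delta$-close to $\hat x$ and $\delta\le1/2$, then $|\ln D_i(x)-\ln D_i(\hat x)|\le4\delta(K+1)$ for all $i$.
\end{lemma}

\begin{proof}
Let $y=\hat x+s(x-\hat x)$ for $s\in[0,1]$. Then $W_B(y)\ge W_B(\hat x)/2$, so $|\rho_B\cdot(x-\hat x)|\le2\delta W_B(y)$. With sums taken over feasible bundles,
\begin{align*}
\Big|\frac{d}{ds}Z(y)\Big|&=\Big|\sum_Bu(B)y^B\,\rho_B\cdot(x-\hat x)\Big|\le2\delta\sum_Bu(B)y^BW_B(y)\\
&=2\delta\sum_A(1+|A|)u(A)y^A\le2\delta(K+1)Z(y).
\end{align*}
In the same way,
\[
\Big|\frac{d}{ds}Z_i(y)\Big|\le2\delta\sum_{B\ni i}u(B)y^{B-i}W_B(y)=2\delta\sum_{A\ni i}|A|\,u(A)y^{A-i}\le2\delta KZ_i(y).
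\]
Integrating the two logarithmic derivatives over $[0,1]$ proves the claim.
\end{proof}

The next two lemmas rest on one form of the exchange property. Let $B$ and $J$ be feasible and let $i\notin J$. Then
\begin{equation}\label{eq:pivot}
\lambda_B(i)\,g(J)\le\max\Big\{g(J+i),\ \max_{j\in J}\lambda_B(j)\,g(J-j+i)\Big\}.
\end{equation}
For $i\in B$ the left side is zero. Otherwise this is \eqref{eq:exc} for the pair $B+i$, $J$, divided by $g(B)$.

Define the \emph{sensitivity} of product $i$ at $x$ by $\sigma_i(x)=\max_B\rho_B(i)/W_B(x)$, which is positive. Let $\Gamma=\gamma^2K$.

\begin{lemma}\label{lem:sens}
For every $x\in\RR_+^N$, we have $\sigma_i(x)\le\gamma^2D_i(x)$. Hence $\sum_ix_i\sigma_i(x)\le\Gamma$.
\end{lemma}

\begin{proof}
Let $B$ and $J$ be feasible with $i\notin J$. If $J+i$ is feasible, then $h(J)\le h(J+i)$. If $J-j+i$ is feasible, then $h(J)\le\gamma h(J-j)\le\gamma h(J-j+i)$. Multiplying \eqref{eq:pivot} by $h(J)$ and using $\lambda_B\le\rho_B\le\gamma\lambda_B$ gives
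\[
\rho_B(i)\,u(J)\le\gamma^2\Big(u(J+i)+\sum_{j\in J}\rho_B(j)\,u(J-j+i)\Big).
\]
Multiply by $x^J$ and sum over feasible $J\not\ni i$ to obtain
\[
\rho_B(i)\big(Z(x)-x_iZ_i(x)\big)\le\gamma^2\Big(1+\sum_{j\ne i}\rho_B(j)x_j\Big)Z_i(x).
\]
Adding $\rho_B(i)x_iZ_i(x)$ to both sides yields $\rho_B(i)Z(x)\le\gamma^2W_B(x)Z_i(x)$.
\end{proof}

For a positive vector $a\in\RR^N$, let $\cR_a$ be the family of sets $\{i:\rho_B(i)\ge\theta a_i\}$, where $B$ is feasible and $\theta>0$. Its VC dimension is the largest size of a set $X$ on which it has all $2^{|X|}$ possible intersections.

\begin{lemma}\label{lem:vc}
Every $\cR_a$ has VC dimension at most
\[
d=O\big(K\min\{\log n,\ (r+1)\log(K(r+1))\}\big).
\]
\end{lemma}

\begin{proof}
Each $B$ contributes at most $n+1$ sets. So $|\cR_a|\le(n+1)^{K+1}$, which gives the first bound.

For the second, fix $X\subseteq N$ with $|X|=t\ge1$, and fix a feasible $B$. We claim that there is a feasible $J\subseteq X$ for which \eqref{eq:pivot} is an equality at every $i\in X\setminus J$. (This is a version of the local description of tropical linear spaces in \citealp{rincon}.) For $\xi>0$, maximize $g(J)/\prod_{j\in J}(\lambda_B(j)+\xi)$ over $J\subseteq X$. Some $J$ is a maximizer along a sequence $\xi\to0$. It is feasible because the maximum is at least $1$. Comparing $J$ with $J+i$ and with $J-j+i$ gives
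\[
g(J+i)\le(\lambda_B(i)+\xi)g(J),\qquad(\lambda_B(j)+\xi)g(J-j+i)\le(\lambda_B(i)+\xi)g(J).
\]
Letting $\xi\to0$ proves the claim.

Put $y_0=1$ and $f_0(i)=g(J+i)/g(J)$. For $j\in J$, put $y_j=\lambda_B(j)$ and $f_j(i)=g(J-j+i)/g(J)$. By the claim,
\[
\rho_B(i)=e^{b_i+\phi_i\cdot\psi_B}\max_{j\in J\cup\{0\}}y_jf_j(i)\qquad\text{for }i\in X\setminus J.
\]
So $\{i\in X\setminus J:\rho_B(i)\ge\theta a_i\}$ is a union, over $j\in J\cup\{0\}$, of sets of the form
\begin{equation}\label{eq:half}
\big\{i\in X\setminus J:\ f_j(i)>0,\ \ \ln(f_j(i)/a_i)+b_i+\phi_i\cdot\psi+c\ge0\big\},\qquad\psi\in\RR^r,\ c\in\RR.
\end{equation}
If $y_j=0$, take $c$ negative enough to make the set empty.

The nonnegativity sets of a fixed function plus a member of an $(r+1)$-dimensional function space have VC dimension at most $r+1$ \citep{wenocur}. By Sauer's lemma, for fixed $J$ and $j$ there are at most $(t+1)^{r+1}$ sets \eqref{eq:half}. There are at most $(t+1)^K$ choices of $J$, and each has at most $2^K$ subsets. The number of intersections of $\cR_a$ with $X$ is thus at most
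\[
(t+1)^K\,2^K\,(t+1)^{(K+1)(r+1)}\le(t+1)^{4K(r+1)}.
\]
This can reach $2^t$ only if $t=O(K(r+1)\log(K(r+1)))$.
\end{proof}

The family $\cR_a$ controls the functions $W_B$ as follows. If $\rho_B(i)\le ca_i$ for all $i$, then for every $z\in\RR^N$,
\begin{equation}\label{eq:cake}
|\rho_B\cdot z|=\bigg|\int_0^c\sum_{i:\,\rho_B(i)\ge\theta a_i}a_iz_i\,d\theta\bigg|\le c\max_{F\in\cR_a}\Big|\sum_{i\in F}a_iz_i\Big|.
\end{equation}
Call a sequence of products an \emph{$\alpha$-sample} of a distribution $\nu$ if, for each $F\in\cR_a$, the fraction of its entries in $F$ is within $\alpha$ of $\nu(F)$. We use the standard uniform convergence theorem \citep[see][]{lls}.

\begin{fact}\label{fact:vc}
There is an absolute constant $C_0$ such that, for any family of VC dimension at most $d$, any $\nu$ and any $t\ge C_0(d+\ln(1/\beta))/\alpha^2$, a sequence of $t$ independent draws from $\nu$ is an $\alpha$-sample with probability at least $1-\beta$.
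\end{fact}

\subsection{Sketch-and-optimize framework}\label{sub:alg}

The algorithm has three steps. It uses the parameters
\[
\delta=\frac{\eps}{12(K+1)},\quad\alpha=\frac{\delta}{8\Gamma},\quad\beta=\frac{\eps^2}{16},\quad t=\Big\lceil\frac{C_0(d+\ln(1/\beta))}{\alpha^2}\Big\rceil,\quad\xi=\frac{\delta}{4t},\quad\eta=\frac{\eps^2\xi^2}{8\Gamma}.
\]

\subsubsection*{Step I: sketching.}

Let $\cX$ be the set of vectors $\frac Mt\sum_{\ell=1}^te_{i_\ell}/w_\ell$ with $M\in[n^2]$, $i_\ell\in N$ and $w_\ell\in[n]$. We call them \emph{sketches}. There are at most $n^{2t+2}$ of them.

\begin{lemma}\label{lem:sketch}
Every nonempty assortment $S$ is $\delta$-close to some $\hat x\in\cX$.
\end{lemma}

\begin{proof}
Let $a_i=\lceil n\sigma_i(S)\rceil$ for $i\in N$, and let $M=a(S)$. For $i\in S$ we have $\sigma_i(S)\le1$, so $a_i\in[n]$ and $M\in[n^2]$. Lemma~\ref{lem:sens} gives $M\le n(\Gamma+1)\le2n\Gamma$.

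Let $\nu(i)=a_i/M$ for $i\in S$. By Fact~\ref{fact:vc}, $\nu$ has an $\alpha$-sample $i_1,\dots,i_t$ with respect to $\cR_a$. Put $\hat x=\frac Mt\sum_\ell e_{i_\ell}/a_{i_\ell}$, and let $z$ be $\hat x$ minus the indicator vector of $S$. Then $|\sum_{i\in F}a_iz_i|\le M\alpha$ for all $F\in\cR_a$. Inequality \eqref{eq:cake} with $c=W_B(S)/n$ gives
\[
|W_B(\hat x)-W_B(S)|\le2\Gamma\alpha\,W_B(S)=\tfrac\delta4W_B(S).
\]
In particular $W_B(S)\le2W_B(\hat x)$, and the claim follows.
\end{proof}

\subsubsection*{Step II: optimization.}

Given a sketch $\hat x$, put $s_i=\sigma_i(\hat x)$ and $c_i=p_iD_i(\hat x)$. If $x$ is $\delta$-close to $\hat x$, then $s_i\le2\sigma_i(x)$, so Lemma~\ref{lem:sens} gives
\begin{equation}\label{eq:budget}
s\cdot x\le2\Gamma.
\end{equation}
Call product $i$ \emph{heavy} if $s_i>\eta$. By \eqref{eq:budget}, an assortment that is $\delta$-close to $\hat x$ has at most $2\Gamma/\eta$ heavy products. For a set $G$ of at most that many heavy products, and a product $i^*$, consider the linear program
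\begin{equation}\label{lp}
\begin{aligned}
\max\quad&c\cdot x\\
\text{s.t.}\quad&x\in\mathrm{conv}(\cF),\quad x\text{ is $\delta$-close to }\hat x,\\
&x_i=1\ \text{ if }i\in G,\qquad x_i=0\ \text{ if $i$ is heavy and }i\notin G,\\
&x_i=0\ \text{ if }c_i>c_{i^*}.
\end{aligned}
\end{equation}
The matroid polytope has a polynomial-time separation oracle. So \eqref{lp} can be solved in time polynomial in $n^K$, $t$ and $L$.

\subsubsection*{Step III: rounding.}

Given $x\in\mathrm{conv}(\cF)$, the swap rounding of \citet{cvz} produces in polynomial time a random $S\in\cF$ with
\begin{equation}\label{eq:neg}
\PP(i\in S)=x_i\ \text{ for all }i,\qquad\PP(T\subseteq S)\le x^T\ \text{ for all }T\subseteq N.
\end{equation}
We need $S$ to remain close to the sketch. A union bound over bundles would cost a factor $\log n$ in the exponent. We avoid it by comparing a subsample of $S$ with an independent sample.

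\begin{lemma}\label{lem:round}
If $x$ is feasible in \eqref{lp} and $S$ satisfies \eqref{eq:neg}, then $S$ is $2\delta$-close to $\hat x$ with probability at least $1-\eps^2/2$.
\end{lemma}

\begin{proof}
We have $\rho_B(i)\le W_B(\hat x)s_i$. By \eqref{eq:cake}, it suffices to show that, with the stated probability,
\begin{equation}\label{eq:disc}
\Big|s(S\cap F)-\sum_{i\in F}s_ix_i\Big|\le\delta\qquad\text{for all }F\in\cR_s.
\end{equation}
Heavy products have $x_i\in\{0,1\}$ and contribute no error. We delete them, so that $s_i\le\eta$ for all $i$. Let $Y=s(S)$ and $\mu=\EE Y\le2\Gamma$. By \eqref{eq:neg}, $\mathrm{Var}\,Y\le\sum_is_i^2x_i\le2\Gamma\eta$. Chebyshev's inequality gives $\PP(|Y-\mu|>\xi)\le\eps^2/4$.

If $\mu\le\delta/2$, then \eqref{eq:disc} holds whenever $|Y-\mu|\le\xi$, because both terms lie in $[0,\delta]$. Assume now that $\mu>\delta/2$. On the event $|Y-\mu|\le\xi$, we have $Y\ge(1-\frac1{2t})\mu\ge\delta/4$. Define the distributions $\nu(i)=s_ix_i/\mu$ and, on this event, $\nu_S(i)=s_i/Y$ for $i\in S$. Let $E$ be the event that $|Y-\mu|\le\xi$ and $|\nu_S(F)-\nu(F)|>2\alpha$ for some $F\in\cR_s$.

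When $E$ occurs, draw $t$ products independently from $\nu_S$. They form an $\alpha$-sample of $\nu_S$ with probability at least $1-\beta\ge3/4$. They contain a repetition with probability at most $\binom t2\cdot4\eta/\delta\le1/4$. So, with probability at least $1/2$, they are distinct and are \emph{not} an $\alpha$-sample of $\nu$.

On the other hand, fix a sequence $i_1,\dots,i_t$ of distinct products. By \eqref{eq:neg}, the probability that $E$ occurs and this sequence is drawn is at most
\[
\prod_{\ell=1}^t\frac{x_{i_\ell}s_{i_\ell}}{(1-\frac1{2t})\mu}\le2\prod_{\ell=1}^t\nu(i_\ell).
\]
Summing over the sequences that are not $\alpha$-samples of $\nu$, Fact~\ref{fact:vc} gives $\PP(E)/2\le2\beta$. Thus $\PP(E)\le\eps^2/4$.

With probability at least $1-\eps^2/2$, therefore, $|Y-\mu|\le\xi$ and $E$ fails. The left side of \eqref{eq:disc} is then $|Y\nu_S(F)-\mu\nu(F)|\le\xi+2\alpha\mu\le\delta$.
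\end{proof}

\begin{algorithm}[ht]
\caption{Sketch and optimize}\label{alg:scheme}
For every $\hat x\in\cX$, every set $G$ of at most $2\Gamma/\eta$ heavy products and every $i^*\in N$, solve \eqref{lp}\;
Apply swap rounding to an optimal solution of each feasible program\;
Among the empty set and the rounded assortments that are short, output one with the largest $\bar\pi$\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
Algorithm~\ref{alg:scheme} solves $n^{O(t+\Gamma/\eta)}$ linear programs. Testing shortness and evaluating $\bar\pi$ take time $n^{O(K)}\poly(L)$. By Lemma~\ref{lem:vc}, each of $K$, $t$ and $\Gamma/\eta$ is bounded by a polynomial in $\gamma$, $m$, $\min\{r,\log n\}$ and $1/\eps$. This gives the running time.

For the guarantee, we may assume $S^*\ne\emptyset$. Take $\hat x$ from Lemma~\ref{lem:sketch} applied to $S^*$. Let $G$ be the set of heavy products in $S^*$, and let $i^*$ maximize $c_i$ over $S^*$. Then $S^*$ is feasible in \eqref{lp}. By Lemma~\ref{lem:stable}, the optimal solution $x$ satisfies
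\[
c\cdot x\ge c(S^*)\ge e^{-4\delta(K+1)}\bar\pi(S^*).
\]
Let $S$ be the rounding of $x$, and let $\mathcal G$ be the event that $S$ is $2\delta$-close to $\hat x$. On $\mathcal G$,
\[
W_{B^*}(S)\le\frac{1+2\delta}{1-\delta}W_{B^*}(S^*)\le2W_{B^*}(S^*),
\]
so $S$ is short by \eqref{eq:cert}. On $\mathcal G$ we also have $\bar\pi(S)\ge e^{-8\delta(K+1)}c(S)$, by Lemma~\ref{lem:stable}.

Every $i$ with $x_i>0$ has $c_i\le c_{i^*}\le c\cdot x$. Hence \eqref{eq:neg} gives $\EE[c(S)^2]\le\sum_ic_i^2x_i+(c\cdot x)^2\le2(c\cdot x)^2$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:round},
\[
\EE[c(S)\mathbf 1_{\mathcal G}]\ge c\cdot x-\sqrt{2(c\cdot x)^2\cdot\eps^2/2}=(1-\eps)\,c\cdot x.
\]
Since $12\delta(K+1)=\eps$, the output $\hat S$ satisfies $\EE\,\bar\pi(\hat S)\ge(1-\eps)e^{-\eps}\bar\pi(S^*)$. Both $\hat S$ and $S^*$ are short, so Lemma~\ref{lem:trunc} yields
\[
\EE\,\pi(\hat S)\ge\frac{(1-\eps)e^{-\eps}}{(1+\eps)^2}\,\pi^*\ge(1-4\eps)\pi^*.\qedhere
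\]
\end{proof}

\section{Extensions}\label{sec:ext}

Theorem~\ref{thm:scheme} gives polynomial time only for bounded basket size and rank. This section studies what polynomial time allows for constrained problems without those bounds.

\subsection{Capacitated assortment optimization with large baskets}

Algorithm~\ref{alg:local} extends Theorem~\ref{thm:ro} to matroid constraints. It works with the gross substitutes part $g$ alone. Let $Z^g$, $P_i^g$ and $m^g$ denote the quantities of Section~\ref{sec:model} for the weight $g$.

\begin{algorithm}[ht]
\caption{Local search at each price level}\label{alg:local}
Solve the MNL problem $R_0=\max_{T\in\cF}\sum_{i\in T}g_ip_i/(1+\sum_{i\in T}g_i)$. Take an optimal $T_0\subseteq H_{R_0}$ and give it score $R_0$\;
For each positive price $\tau$, find a maximal independent subset $T_\tau$ of $H_\tau$ such that no feasible swap within $H_\tau$ raises $Z^g$ by a factor above $1+\frac1{2n}$. Give it score $\tau\,m^g(T_\tau)$\;
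Output a candidate whose score is within a factor $1+\frac1{8n}$ of the largest\;
\end{algorithm}

\begin{theorem}\label{thm:local}
Given an oracle for $g$, Algorithm~\ref{alg:local} can be implemented in randomized time $\poly(n,L)$. With high probability, it is a $\frac1{2(2+\gamma)(3+\ln m)}$-approximation for problem \eqref{prob}. If $\gamma=1$, it is a $\frac1{3(3+\ln m)}$-approximation.
\end{theorem}

\begin{proof}
Line 1 is a linear-fractional problem over a matroid and is solvable in polynomial time \citep{megiddo}. Its value satisfies $\max_{T\in\cF}\sum_{i\in T}g_i(p_i-R_0)=R_0$, so products priced below $R_0$ can be dropped from $T_0$. For line 2, use Fact~\ref{fact:count} to estimate $Z^g$ within a factor $1+\frac1{20n}$, and swap whenever the estimated gain exceeds a factor $1+\frac1{4n}$. Each swap raises $Z^g$ by a factor of at least $1+\frac1{10n}$, and $1\le Z^g\le2^{n+L}$. So the search ends after polynomially many swaps, at a set with the required property. Fact~\ref{fact:count} also implements line 3.

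We first compare scores with revenues. By \eqref{eq:mnl}, $\pi(T_0)\ge R_0$. Next apply \eqref{eq:comp} to the model $g$ with $S=H=T_\tau$, and average over the bundle $B$ bought from $T_\tau$ under $u$. By \eqref{eq:mean}, this gives $m^g(T_\tau)\le2m(T_\tau)$. Thus every candidate earns at least half its score. If $\gamma=1$, then $u=g$ and it earns at least its full score.

Let $R$ be the largest score. Fix a positive price $\tau$ and write $T=T_\tau$. Extend $S^*\cap H_\tau$ to a maximal independent subset $T'$ of $H_\tau$. There is a bijection $i\mapsto j(i)$ from $T'\setminus T$ to $T\setminus T'$ with $T-j(i)+i\in\cF$ \citep{brualdi}. Let $B$ be the bundle bought from $T$ under $g$. For $i\in T'\cap T$, we have $\EE\,\gamma\lambda_B(i)=\gamma P_i^g(T)$. For $i\in T'\setminus T$ and $j=j(i)$, splitting on whether $j\in B$ gives
\[
\EE\min\{1,\gamma\lambda_B(i)\}\le P_j^g(T)+\gamma\,\frac{Z^g(T-j+i)-Z^g(T-j)}{Z^g(T)}\le(1+\gamma)P_j^g(T)+\frac{\gamma}{2n}.
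\]
The last step uses local optimality and $Z^g(T-j)=(1-P^g_j(T))Z^g(T)$. Averaging \eqref{eq:comp} over $B$ now gives $Q(\tau)\le(2+\gamma)m^g(T)+\gamma/2$. Hence
\[
Q(\tau)\le(2+\gamma)R/\tau+\gamma/2.
\]
This extends to every $\tau>0$, since $H_\tau$ is either empty or unchanged when $\tau$ is raised to the next price. Also, \eqref{eq:layers} and $R\ge R_0$ give $\int_R^\infty Q\le\gamma R_0\le\gamma R$. Therefore
\[
\pi^*\le\tfrac32\gamma R+(2+\gamma)\int_0^R\min\{m,R/\tau\}\,d\tau\le(2+\gamma)\big(\tfrac52+\ln m\big)R.
\]
Finally, $m\le n$ implies $(\frac52+\ln m)(1+\frac1{8n})\le3+\ln m$.
\end{proof}

\subsection{Interactions of unrestricted rank}

The next result shows that the rank condition cannot be dropped from the polynomial-time case of Theorem~\ref{thm:scheme}. It also shows that the guarantee in Theorem~\ref{thm:local} must depend polynomially on $\gamma$. The proof adapts the densest subgraph reduction of \citet{chen} to bounded interactions.

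\begin{theorem}\label{thm:eth}
Let $b\ge3$ be an integer. Assuming ETH, no deterministic polynomial-time algorithm achieves a constant ratio greater than $3/(b+1)$ for two categories with cardinality constraints and $\gamma=b^2$. The same holds for randomized algorithms under randomized ETH.
\end{theorem}

\begin{proof}
By Theorem 1 of \citet{manurangsi}, under ETH one cannot distinguish in polynomial time a graph with a $\kappa$-clique from a graph in which every $\kappa$-vertex subgraph has edge density at most $\zeta$, for some $\zeta=o(1)$. We may assume $\kappa\ge2$.

Let each category be a copy of the vertex set, with capacity $\kappa$ and unit prices. Give each product weight $1/(b\kappa)$. Give a pair from different categories weight $1/\kappa^2$ if its vertices are adjacent, and $1/(b\kappa)^2$ otherwise. This model has strength at most $b^2$. For an assortment $(S_1,S_2)$, let $x=|S_1|/(b\kappa)$ and $y=|S_2|/(b\kappa)$, and let $w$ be the total weight of the offered pairs. The revenue is $(x+y+2w)/(1+x+y+w)$.

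Offering a $\kappa$-clique in both categories gives $w\ge1-1/\kappa\ge1/2$, and hence revenue at least $2/3$. In the sparse case, averaging shows that any set of at most $2\kappa$ vertices spans at most $2\zeta\kappa^2$ edges. So $xy\le w\le xy+4\zeta$, and the revenue is at most
\[
\frac x{1+x}+\frac y{1+y}+8\zeta\le\frac2{b+1}+o(1).
\]
A constant ratio above $3/(b+1)$ would distinguish the two cases.
\end{proof}

\section{Concluding remarks}

When bundle utilities consist of gross substitutes and bounded interactions, neither the number of categories nor capacity constraints prevent good approximation under the MVMNL model. Bounded mean basket size permits an approximation scheme. In general, the best polynomial-time guarantee is of order $1/\log m$, and revenue-ordered assortments attain that order in the unconstrained problem.

The exponent in our scheme is a large polynomial, so its value is theoretical. Theorem~\ref{thm:hard} leaves room for an exponent linear in $m$. It also remains open to find the exact constant between $\ln m$ and $\log_2m$, and the right dependence on the interaction strength between $\sqrt\gamma$ and $\gamma$.

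\appendix
\section{Proof of Theorem~\ref{thm:hard}}\label{app}

Both parts use one family of instances. There are $k$ types and $q$ products of each type, so $n=kq$. A product of type $j\in[k]$ has price $1/j$. The customer has $k$ slots, and placing a product of type $j$ in slot $\ell$ yields $2(j-\ell)+1$. Let $V(B)$ be the largest total yield from placing all products of $B$ in distinct permitted slots, and $-\infty$ if this is impossible. Set
\[
u(B)=(n+1)^{(k+2)V(B)}.
\]
This is a gross substitutes weight. To check \eqref{eq:exc}, take optimal placements of the two bundles and switch them along the alternating path that starts at $i$. The path ends either at a slot or at a product of $B\setminus A$, and the total yield is preserved.

Feasible bundles have at most $k$ products. So $m\le k$, every bundle price is at most $k$, and $L=O(k^3\log n)$. There are at most $(n+1)^k$ feasible bundles and $V$ is integer-valued on them. Hence, from any assortment, the customer buys a bundle maximizing $V$ with probability at least $1-(n+1)^{-2}$.

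\emph{The null instance.} Here every placement is permitted, and we write $V_0$ for the yield. A bundle of size $s$ is best placed in slots $1,\dots,s$. Removing a product of type $j$ changes $V_0$ by $2(s-j)-1$, which is positive if $j<s$. So a maximizing bundle of size $s$ contains only types $j\ge s$, and its price is at most $1$. Every assortment therefore earns at most $1+1/n$.

\emph{Planted instances.} Fix a set $U\subseteq[k]$ of slots and a set $A$ containing one product of each type. The product of type $j$ in $A$ is permitted only in the slots $U\cup\{j\}$. Other products are unrestricted. Write $V_A$ for the yield. Then $V_A\le V_0$, and
\begin{equation}\label{eq:hide}
V_A(B)=V_0(B)\qquad\text{if }|B|=s\le k\text{ and }|B\cap A|\le|U\cap[s]|,
\end{equation}
because such a bundle can still be placed in slots $1,\dots,s$.

Suppose $A$ is offered and $j\notin U$. Slot $j$ is then available only to the product of type $j$, which yields $1$ there. So every maximizing bundle contains that product, and
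\begin{equation}\label{eq:planted}
\pi^*\ge\sum_{j\in[k]\setminus U}\frac1j-\frac1n.
\end{equation}

\emph{Part (a).} Take $U=[t]$ and choose $A$ uniformly at random. Fix the random bits of the algorithm and run it on the null instance. Let $S$ be its output, and let $B_0$ maximize $V_0$ over subsets of $S$. A fixed bundle of size at most $k$ contains more than $t$ products of $A$ with probability at most $2^kq^{-(t+1)}$. Larger bundles have weight zero in both instances. By \eqref{eq:hide} and a union bound, with probability $1-o(1)$ the functions $V_A$ and $V_0$ agree on all queries and on $B_0$.

In that event, the algorithm also outputs $S$ on the planted instance. Since $V_A\le V_0$ with equality at $B_0$, every maximizer of $V_A$ in $S$ maximizes $V_0$. So $S$ earns at most $1+1/n$. Revenue never exceeds $k$, so for some $A$ the expected revenue is at most $1+o(1)$. By \eqref{eq:planted}, $\pi^*\ge\ln\frac{k+1}{t+1}-1/n$.

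\emph{Part (b).} By \citet{valiant}, it suffices to decide in randomized polynomial time whether a formula $\Phi$ with at most one satisfying assignment is satisfiable. Let $\Phi$ have $v$ variables. Put $c=\lceil4/\eps\rceil$, $t=2cv$ and $k=t^c$, and let $q$ be a prime in $(k,2k]$. Let $U$ consist of $[t]$ and all multiples of $c$ in $[k]$. For $t<s\le k$, we have $|U\cap[s]|\ge\max\{t,s/(2c)\}\ge\sqrt{vs}$. Hence
\begin{equation}\label{eq:slots}
|U\cap[s]|\ge\min\{s,\sqrt{vs}\}\qquad\text{for all }s\le k.
\end{equation}
Identify the products with $[k]\times\mathbb F_q$. For $z\in\{0,1\}^v$, let $f_z(X)=\sum_{a=1}^vz_aX^{a-1}$ and $A_z=\{(j,f_z(j)):j\in[k]\}$. Associate with $\Phi$ the null instance if it is unsatisfiable, and the instance with planted set $A_z$ if $z$ satisfies it.

The weight of a bundle can be computed from $\Phi$ in polynomial time. Given $s$ distinct points of $\mathbb F_q^2$, the algorithm of \citet{guruswami} lists, in time polynomial in $s$ and $q$, all polynomials of degree at most $v$ that pass through more than $\sqrt{vs}$ of them. Run it on a bundle $B$ of size $s\le k$. If the list contains $f_z$ for a satisfying assignment $z$, compute $V_{A_z}(B)$ by weighted matching. Otherwise compute $V_0(B)$, which is correct by \eqref{eq:hide} and \eqref{eq:slots}. So a circuit for $u$ can be built in polynomial time.

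If $\Phi$ is satisfiable, then \eqref{eq:planted} gives
\[
\pi^*\ge(1-1/c)\ln k-\ln t-2\ge(1-\eps/2)\ln k-2.
\]
Since $m\le k$, an algorithm as in (b) has expected revenue at least $1+\eps/2$ for all large $v$. Revenue is at most $k$, so its output earns at least $1+\eps/4$ with probability at least $\eps/(4k)$. If $\Phi$ is unsatisfiable, every assortment earns at most $1+1/n$. Running the algorithm $O(k/\eps)$ times and estimating the revenues by Fact~\ref{fact:count} distinguishes the two cases with high probability. This implies $\mathrm{NP}=\mathrm{RP}$. \qed

\end{document}
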